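\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\B}{\mathcal{B}}

\title{Sorting with Large Comparators in Few Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we ask how large the comparators of a sorting network must be
when the network has few layers. For $n$ inputs, the answer was known up to
depth four. We settle depth five: the least possible arity is
$\Theta(n^{3/5})$. The previous lower bound was $\Omega(n^{1/3})$.

We also construct sorting networks of arity $k$ and depth
$(6+o(1))\log_k n+4$ whenever $\log k\ge(\log n)^{3/5}$, a range that includes
every constant depth. The best previous leading constant, obtained from the AKS
network, was $48$. Finally, we compute majority in four layers of arity
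$O(n^{4/7})$, improving on $O(n^{3/5})$. By our lower bound, sorting with this
arity takes at least six layers.
\end{abstract}

\centerline{{\bf Keywords}: sorting networks, constant depth, lower bounds,
columnsort, majority.}

\section{Introduction}

Many machines can sort a block of $k$ items cheaply, because the block fits in a
local memory, but pay dearly each time the items are regrouped. If the groups
must be fixed in advance, an algorithm for such a machine is a sorting network
whose comparators have $k$ inputs, and its cost is the number of layers. The
model appears already in Knuth's book~\cite[Exercise 5.3.4.54]{Knuth}. Even so,
the trade-off between arity and depth has been determined only for networks of
at most four layers.

\paragraph{Model of Computation.}
A network of depth $d$ has \emph{levels} $0,\dots,d$, each with $n$
\emph{cells}. Layer $t$ partitions level $t-1$ into \emph{comparators} of size
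at most $k$, the \emph{arity}. A comparator reads its cells and writes their
values, in non-increasing order, to its own list of output cells on level $t$.
The network \emph{sorts} if the last level, read in some fixed order, is always
non-increasing.\footnote{The free wiring adds no power over comparators that
sort in place. Layer by layer, name the outputs of each comparator after its
inputs, taken in increasing order. A sorted input is then never moved, so the
final order is the natural one.}

By the 0-1 principle~\cite{Knuth}, we only consider inputs made of bits. The
\emph{count} of a list or a comparator is its number of ones. Constant inputs
come for free: a comparator sends constant ones to its first outputs and
constant zeros to its last, so they can be deleted. We write $\log$ for
$\log_2$.

\paragraph{Problems of interest.}
We study three questions.

$\bullet$ \textit{Fixed depth}: What is the least arity $K_d(n)$ of a sorting
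network of depth $d$ on $n$ inputs?

$\bullet$ \textit{Growing depth}: The least depth for arity $k$ is
$\Theta(\log_k n)$. How small can the constant be?

$\bullet$ \textit{Selection}: What arity suffices if we only want one cell to
hold the majority bit? Every output of a comparator is a threshold function, so
such a network is also a threshold circuit of fan-in $k$.

\paragraph{Prior work.}
Dobrokhotova-Maikova, Kozachinskiy and Podolskii~\cite{DKP23} proved that
$K_1(n)=K_2(n)=n$, $K_3(n)=\lceil n/2\rceil$ and $K_4(n)=\Theta(n^{2/3})$; the
last upper bound is Leighton's columnsort~\cite{Leighton}. In general they
showed $K_d(n)=\Omega(n^{1/\lceil d/2\rceil})$, that is,
$d\ge2\log_k n-O(1)$. Subblock columnsort~\cite{CC} gives
$K_5(n)=O(n^{3/5})$. So depth five was the first open case, with an exponent
between $1/3$ and $3/5$.

For growing depth, Chv\'atal~\cite{Chvatal} implemented a version of the AKS
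network~\cite{AKS} with depth $(48+o(1))\log_k n+115$ as $k\to\infty$. The
simpler constructions have quadratic depth, namely $4\log_k^2n$~\cite{PP} and
$(2+o(1))\log_k^2n$~\cite{DKP24}. The authors of~\cite{DKP24} ask for a simple
deterministic network of binary comparators with depth $o(\log^2n)$, and suggest
recursion on networks of large arity as a way to find one. They also compute
majority in depth four with fan-in $O(n^{3/5})$.

Related ideas appear in a different area. Afshani and
Sitchinava~\cite{AS} partition a matrix in the banked memory of a GPU by
alternately \emph{balancing} it and \emph{dividing} it into independent
subproblems. A division may cut through the unsorted part of the matrix. They
allow this, show that the damage is multiplied by only a small factor per round,
and repair it at the end. They also use random shifts to spread the contents of
the rows. We use balancing and such shifts, and our dividing step resembles theirs, although~\cite{AS} does not consider the problems
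above.

\paragraph{Our Contributions.}
We prove the following.

$\bullet$ \textit{Fixed depth}: $K_5(n)=\Theta(n^{3/5})$
(Theorem~\ref{thm:five}), so subblock columnsort is optimal. We also improve the
exponent of the lower bound for every $d>5$. We do not determine $K_d(n)$ for
those $d$.

$\bullet$ \textit{Growing depth}: Depth $(6+o(1))\log_k n+4$ suffices if
$\log k\ge(\log n)^{3/5}$ (Theorem~\ref{thm:six}). In this range the ratio
between the leading constants of the upper and lower bounds falls from $24$ to
$3$. The construction does not use AKS, and it is strong enough for the
recursion suggested in~\cite{DKP24}.

$\bullet$ \textit{Selection}: Four layers of arity $O(n^{4/7})$ compute majority
(Theorem~\ref{thm:small}).

\section{Sorting and Selection}\label{sec:upper}

We start with two standard tools; the second is a multiway form of Batcher's
odd-even merge (see~\cite{Knuth,PP}). A set of cells is \emph{dirty} if it holds
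both zeros and ones. A sequence is \emph{$D$-dirty} if it consists of ones, then
at most $D$ arbitrary bits, then zeros.

\begin{lemma}\label{lem:base}
(a) Two layers of arity $2D$ sort every $D$-dirty sequence.
(b) For $j\ge1$, $2j-1$ layers of arity $2mp$ merge $m$ sorted lists of length
at most $p^j$.
\end{lemma}
\begin{proof}
(a) Sort consecutive blocks of length $2D$. If the arbitrary bits lie in one
block, we are done. Otherwise all remaining disorder is within distance $D$ of
one border, and sorting the blocks shifted by $D$ removes it.

(b) Pad the lists with zeros. If $j=1$, use one comparator. Otherwise deal each
list cyclically into $p$ sublists and, for each $i$, merge the $i$-th sublists
recursively. The $p$ results have counts that differ by at most $m$. The matrix
with these columns is therefore $mp$-dirty in row-major order, and (a) applies.
\end{proof}

Next we recall the first layers of subblock columnsort~\cite{CC}. Take an
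$h\times g$ matrix, where $q$ divides $g$ and $g$ divides $h$.
\begin{enumerate}
\item Sort the columns.
\item Deal each column cyclically into $g$ new columns, starting with the first,
and sort the new columns.
\item Cut the matrix into $q\times q$ tiles. For each of the $q^2$ positions in a
tile, sort the cells in that position.
\end{enumerate}
After layer 2 the column counts are non-increasing and differ by at most $g$. So
the dirty tiles lie in at most $g/q+1$ consecutive rows of tiles, and each
down-right diagonal contains at most one of them. Hence at most $2g/q$ tiles are
dirty, and the $q^2$ counts of layer 3 differ by at most $2g/q$.

\begin{theorem}\label{thm:small}
(a) \cite{CC} Five layers of arity $O(n^{3/5})$ sort $n$ items.
(b) Four layers of arity $O(n^{4/7})$ compute the majority of $n$ bits.
\end{theorem}
\begin{proof}
In both parts, padding with constants handles the other values of $n$.

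(a) Let $g=q^2$, $h=4q^3$ and $n=4q^5$. The outputs of layer 3, taken as the
columns of a matrix, are $2q^3$-dirty in row-major order. Apply
Lemma~\ref{lem:base}(a).

(b) Suppose that sorted columns of even height $H\ge2D$ have counts differing by
at most $D$. Then at least half of all bits are ones if and only if this holds
in the middle $2D$ rows. This is clear if all counts lie in $[H/2-D,H/2+D]$, and
otherwise all counts are strictly on the same side of $H/2$.

Let $g=q^3$, $h=2q^4$ and $n=2q^7$. Keep only the middle $2g$ rows after layer
2. The comparators of layer 3 then have size $2g^2/q^2=2q^4$, and their counts
still differ by at most $2q^2$. Feed the middle $4q^2$ outputs of each of them
to a single comparator of size $4q^4$.
\end{proof}

We now turn to deeper networks. Let $n$ be large and
$(\log n)^{3/5}\le\log k\le\log n$. Round $k$ down to a power of two, which only
affects the $o(1)$ terms, and put $f=\lfloor k^{1/4}/\log^3n\rfloor$.

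The cells are organized in sequences that we call \emph{strands}. Each strand is
extended by constant ones to the left and constant zeros to the right, so its
positions are all the integers. Initially there is one strand. A \emph{round of
width $w$} costs one layer and treats every strand as follows.

\paragraph{Balancing.}
Cut the strand into \emph{windows} of $kw$ consecutive positions, numbered from
left to right. View each window as a $k\times w$ matrix in row-major order.
Rotate row $i$ by $\sigma_i$ places, and sort the columns. The shifts $\sigma_i$
come from the next lemma, proved in Appendix~\ref{app:spread}.

\begin{lemma}\label{lem:spread}
For every $w\le n$ one can find, in deterministic polynomial time, shifts with
the following property. Let $Y$ be a set of positions in a window that lies in
at most $r$ rows and is a disjoint union of $s$ arithmetic progressions of
difference $fw$. If the rotation moves $Y_c$ of these positions to column $c$,
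then $\sum_c(Y_c-|Y|/w)^2=O(rs\log^3n)$.
\end{lemma}

\paragraph{Dividing.}
Cut the $k$ rows into $2\log k$ \emph{bands} of heights
$1,1,2,4,\dots,k/4,k/4,\dots,4,2,1,1$. A band of height $b$ has at least $b-1$
rows above it and at least $b-1$ below it. For each band and each parity, form a
new strand by concatenating this band, in row-major order, over all windows of
that parity. One strand thus becomes $4\log k$ strands.

As in the AKS network, badly misplaced items collect at the two ends of a
window. We make no attempt to send them back. Like~\cite{AS}, we let the
parts proceed independently until the end.

\paragraph{The invariant.}
Fix an input. Given a \emph{cut} $\theta$ between two positions of a strand, a
position is \emph{wrong} if it holds a zero left of $\theta$ or a one right of
$\theta$. The strand is \emph{$w$-tidy} if, for some cut, the wrong positions
can be partitioned into \emph{pieces} $X$, each an arithmetic progression of
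difference $w$ on one side of $\theta$, such that
\[
  \sum_X\bigl(|X|+\sqrt k\bigr)\rho(X)\le w^2k .
\]
Here $\rho(X)$ is the largest distance from $\theta$ to a position of $X$. We
call each summand the \emph{cost} of its piece.

\begin{lemma}\label{lem:round}
A round of width $w\le n$ turns an $fw$-tidy strand into $w$-tidy strands.
\end{lemma}
\begin{proof}
Put $\eta=f^2/\sqrt k\le\log^{-6}n$. The old pieces have total cost at most
$\eta w^2k^{3/2}$. Call the two windows whose common border is nearest to the
old cut $\theta$ \emph{central}. Fix a new strand, and let $b$ be the height of
its band. It uses exactly one central window.

\emph{The central window.} The count $c_j$ of column $j$ equals the number of
positions left of $\theta$ that are rotated into it, plus the number of its
wrong ones, minus the number of its wrong zeros. The first term varies by at
most one over the columns. Pieces with $\rho\le w$ lie in three rows and
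contribute $O(1)$ to each column. Group the other pieces by their side and by
the power of two $r\ge2$ with $rw/2<\rho\le rw$. There are $O(\log n)$ groups. A
group lies in at most $r+1$ rows, and if it has $s$ pieces, then the cost bound
gives $rs\le2\eta wk$. Apply Lemma~\ref{lem:spread} to the part of each group
inside the window. By the triangle inequality, there is an integer $\mu$ with
\[
  \sum_j(c_j-\mu)^2=O(\eta wk\log^5n+w)=o(wk).
\]
Put the new cut after row $\mu$ of this window, or at the nearer end of the band
if that place is outside the band. The wrong positions of column $j$ in the band
form one piece, of size $D_j\le|c_j-\mu|$ and with $\rho\le D_jw$. By
Cauchy--Schwarz, these pieces cost at most
$w\sum_j(D_j^2+\sqrt kD_j)=o(w^2k)$.

\emph{The other windows.} Let $W$ be another window used by the new strand, and
let $\delta_W\ge2$ be the distance between its number and that of the central
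window above. It lies entirely on one side of $\theta$, at distance at least
$(\delta_W-3/2)kw\ge\delta_Wkw/4$, and its band lies on the same side of the new
cut. Suppose that $W$ has $n_W$ wrong positions and meets $s_W$ old pieces. A
piece $X$ meets at most $|X|f/k+2\le2(|X|+\sqrt k)/\sqrt k$ windows, and
$\delta_W\le4\rho(X)/(kw)$ whenever it meets $W$. The cost bound therefore gives
\begin{equation}\label{eq:far}
  \sum_W\delta_Wn_W\le4\eta w\sqrt k,\qquad \sum_W\delta_Ws_W\le8\eta w .
\end{equation}
In particular $n_W\le w\sqrt k$.

Let $N_W$ columns of $W$ have a wrong bit in the band after sorting. Each gives
one new piece, of size at most $b$ and with
$\rho\le(\delta_W/2+1)bw\le\delta_Wbw$. Such a column holds at least $b$ wrong
bits, since it is sorted and has $b-1$ rows on either side of the band. Hence
$N_Wb\le n_W$. Moreover, Lemma~\ref{lem:spread} with $r=k$, applied to the set
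$Y$ of wrong positions of $W$ before the round, gives
\[
  N_Wb^2\le\sum_cY_c^2\le n_W^2/w+O(ks_W\log^3n).
\]
By~\eqref{eq:far}, the new pieces of all these windows cost at most
\[
  w\sum_W\delta_WN_W(b^2+b\sqrt k)
  \le w\sum_W\delta_W\bigl(2\sqrt k\,n_W+O(ks_W\log^3n)\bigr)
  =O(\eta w^2k\log^3n).
\]
So the total cost is $o(w^2k)$, uniformly in $w$, $k$ and the input. For large
$n$ it is at most $w^2k$.
\end{proof}

\begin{theorem}\label{thm:six}
If $(\log n)^{3/5}\le\log k\le\log n$, there is a sorting network on $n$ inputs
of arity $k$ and depth at most $(6+o(1))\log_kn+4$. It can be constructed in
deterministic polynomial time.
\end{theorem}
\begin{proof}
Let $T=\lceil\log_fn\rceil\le(4+o(1))\log_kn+1$. The input is $f^T$-tidy: with
the cut at its left end, singleton pieces cost at most $(1+\sqrt k)n^2$. Perform
rounds of widths $f^{T-1},\dots,f,1$. By Lemma~\ref{lem:round}, every strand is
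then $1$-tidy, so all its wrong positions are within $\sqrt k$ of its cut.
Delete the constants and sort each strand with two layers, by
Lemma~\ref{lem:base}(a).

We now have $m\le(4\log k)^T$ sorted lists of length at most $n$. Since
$\log m=O((\log n)^{2/5}\log\log n)=o(\log k)$, the number
$p=\lfloor k/(2m)\rfloor$ is $k^{1-o(1)}$. Lemma~\ref{lem:base}(b) merges the
lists with $2\lceil\log_pn\rceil-1\le(2+o(1))\log_kn+1$ layers.
\end{proof}

In particular, $K_d(n)\le n^{6/(d-4)+o(1)}$ for every fixed $d>10$. The next
consequence is weaker than the AKS bound and is not practical, but it obtains
depth $o(\log^2n)$ from the short argument above.

\begin{corollary}
Applying Theorem~\ref{thm:six} recursively to its own comparators yields a
binary sorting network of depth $O(\log n\,(\log\log n)^4)$.
\end{corollary}
\begin{proof}
Use $k=\lceil2^{(\log n)^{3/5}}\rceil$. For large $n$ the depth satisfies
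$D(n)/\log n\le7D(k)/\log k$. The recursion has $\log_{5/3}\log\log n+O(1)$
levels, and $7<(5/3)^4$.
\end{proof}

\section{A Lower Bound for Five Layers}

In this section we show that Theorem~\ref{thm:small}(a) is tight. We may assume
that $k$ is large and divisible by four. Put
\[
  \ell=\lceil k^{2/3}\rceil,\qquad g=4000\,\ell ,
\]
and suppose that a network of depth five and arity $k$ sorts $n\ge2gk$ inputs.
We derive a contradiction.

\paragraph{Intuition and Summary.}
We turn input bits from zero to one, one at a time. The last layer forces a
\emph{checkpoint} at least once in every $k$ steps, at which all the uncertainty
on level 3 must enter a single comparator of layer 4. We first find a long
period, with about $g^2/k$ checkpoints, during which this comparator does not
change. We then show that a typical checkpoint forces about $g$ new cells into
it. Thus $g^3/k=O(k)$, which fails for our choice of $g$. Random shifts, used in
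Section~\ref{sec:upper} to build a network, now serve the adversary.

\paragraph{Stacks and open cells.}
The notions in this paragraph are adapted from~\cite{DKP23}, where open cells
are described in terms of \emph{access}. By concatenating output lists of
layer 1, form $g$ disjoint lists with lengths in $[k,2k)$. The first $k$ cells
of each list are a \emph{stack}. A \emph{state} $x\in\{0,\dots,k\}^g$ puts ones
in the first $x_a$ cells of each stack $a$, and zeros elsewhere on level 1.
Every state arises from some input, and the cells of the later levels are
monotone functions of it. Its \emph{weight} is $\sum_ax_a$.

A \emph{step} increases one coordinate by one. It \emph{switches} exactly one
cell on each level from zero to one. The comparator that reads a switched cell
\emph{receives} it, and its first zero output is switched in turn. A cell is
\emph{open} at $x$ if some step from $x$ switches it. We use two facts
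repeatedly.
\begin{itemize}
\item If a cell is open, so is the first zero output of the comparator that
reads it.
\item If $u$ is open at $x$ and is zero at $y\ge x$, then $u$ is open at $y$.
Indeed, if $u$ is one at $x+e_a$, then $y_a=x_a$, and $u$ is one at $y+e_a$.
\end{itemize}

\paragraph{Checkpoints.}
A weight $m$ is a \emph{checkpoint} if outputs $m+1$ and $m+2$ of the network
belong to different comparators of layer 5. Any $k$ consecutive weights include
a checkpoint. At a state whose weight $m$ is a checkpoint, at most one cell of
level 4 is open (compare~\cite{DKP23}). For suppose that $u\ne v$ are open. Then
$v$ is read by the comparator with output $m+1$. After we switch $u$, the cell
$v$ is still open, so the same comparator has output $m+2$, a contradiction.
Consequently, at such a state \emph{all open cells of level 3 are read by the
same comparator}.

A \emph{box} is a product of intervals in $\{0,\dots,k\}^g$. It is
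\emph{anchored} if at least three cells of level 3 are open at each of its
states. We identify a comparator of layer 4 with the set of cells it reads.

\begin{lemma}\label{lem:slice}
Consider the states of an anchored box whose weight is a given checkpoint $m$.
One comparator $E_m$ of layer 4 contains every level-3 cell that is open at any
of these states. Moreover, these states agree on all level-3 cells outside
$E_m$.
\end{lemma}
\begin{proof}
These states are connected by moves from $z+e_a$ to $z+e_b$ with $z$ in the box.
Let the two steps from $z$ switch the level-3 cells $u$ and $v$. Some cell other
than $u$ and $v$ is open at $z$, and it stays open at $z+e_a$ and at $z+e_b$. So
these two states have the same comparator. If $u=v$, they agree on level 3.
Otherwise they differ exactly in $u$ and $v$, and each of these cells is open at
one of them.
\end{proof}

Call a box \emph{calm} if there is a single set $E$ of at most $k$ cells such
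that any two of its states with the same checkpoint weight agree on level 3
outside $E$. An anchored box is calm if all its $E_m$ coincide.

\paragraph{Preprocessing phase.}
Give each stack $a$ a shift $\sigma_a\in\{0,\dots,k/2-1\}$, in the spirit of the
preprocessing in~\cite{AS} and the random delays of~\cite{LMR}. For
$1\le i\le k/2$, stack $a$ \emph{hits} a comparator of layer 2 \emph{in round
$i$} if that comparator reads cell $\sigma_a+i$ of the stack.
Appendix~\ref{app:shift} proves the following.

\begin{lemma}\label{lem:shift}
The shifts can be chosen so that (a) in any $t\ge k^{1/4}$ consecutive rounds,
each comparator is hit by at most $4t$ stacks, and (b) in each round, at least
$g/32$ comparators are hit.
\end{lemma}

A \emph{run} starts at the state $(\sigma_a)_a$ with all stacks \emph{live}. In
each round, every live stack makes one step, in some order. We may \emph{retire}
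a stack at any moment, after which it stays where it is. Retirement does not
affect the definition of open cells. Our runs always keep at least $g/2$ stacks
live, so $j$ consecutive steps span at most $2j/g+2$ rounds, and they use at
most $k/4+7\ell\le k/2$ rounds. At the end of a round, the \emph{box of the next
$t$ rounds} consists of the states obtained by advancing each live stack by
between $0$ and $t$ steps.

\paragraph{Holding and anchoring.}
Let $u$ be the level-2 cell that the next step of a run would switch. To
\emph{hold $u$ for $t$ rounds}, we retire every stack that hits the comparator
with output $u$ in the current round or the next $t-1$ rounds. This costs at
most $4t$ stacks, and $u$ stays open during these rounds.

To \emph{anchor for $t$ rounds}, we hold the next level-2 cell for $t$ rounds.
We continue until the next level-2 cell is read by a second comparator of
layer 3, and hold it likewise. We do the same for a third comparator and then
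finish the round. All steps before the third hold feed the first two
comparators, so there are at most $2k$ of them. Anchoring thus takes
$O(k/g)=o(\ell)$ rounds and costs at most $12t$ stacks. Afterwards, the box of
the next $t-\ell$ rounds is anchored.

\begin{lemma}\label{lem:calm}
Some run that retires at most $92\ell$ stacks reaches a point where the box of
the next $\ell$ rounds is calm.
\end{lemma}
\begin{proof}
Perform $k/4$ rounds with all stacks live. In these $gk/4$ steps, at least $g/4$
comparators of layer 3 receive a cell; call them \emph{old}. Then anchor for
$5\ell$ rounds, at a cost of at most $60\ell$ stacks. Let $\B$ be the anchored
box of the next $4\ell$ rounds, and continue through these rounds without
retiring any more stacks. Call this run $R$.

\emph{Case 1: some old comparator $C$ receives nothing in the first $2\ell$
rounds of $\B$.} Let $z$ be the state of $R$ after these rounds, and let $u$ be
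the last cell that $C$ received before $z$. Return to the moment just before $u$
was switched. Retire at once all stacks that $R$ ever retires, hold $u$ for
$2\ell$ rounds, and anchor for $2\ell$ rounds. The total cost is at most
$(60+8+24)\ell$ stacks.

The box of the next $\ell$ rounds is anchored. Each of its states is at most $z$
and leaves $u$ open. Since $u$ is the only input of $C$ that $R$ switches
between the moment we returned to and $z$, the count of $C$ is constant on the
box. So one output of $C$ is open throughout the box. It belongs to every $E_m$,
and hence all $E_m$ coincide.

\emph{Case 2: every old comparator receives a cell in the first $2\ell$ rounds
of $\B$.} We show that the box of the third group of $\ell$ rounds of $\B$ is
calm. Define $E_m$ with respect to $\B$. Let $\B$ start at weight $m_0$ with
$g'\ge g-60\ell$ live stacks. It suffices to prove $E_m=E_{m'}$ for consecutive
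checkpoints $m<m'$ in $[m_0+2\ell g',\,m_0+3\ell g']$. Note that $m'\le m+k$.

Choose a checkpoint $m''\in[m+3k,m+4k)$. Let $U$ consist of $E_m$, $E_{m''}$ and
the level-3 cells that $R$ switches between weights $m$ and $m''$. Then
$|U|\le6k$. By Lemma~\ref{lem:slice}, \emph{any} two states of $\B$ with weights
$m$ and $m''$ agree on level 3 outside $U$. Pick an old comparator $C$ with at
most $24k/g$ outputs in $U$.

Follow $R$ until $C$ is about to receive its first cell in $\B$, which happens
before weight $m$. Hold this cell for $4\ell$ rounds and continue. At the end of
the rounds of $\B$ the weight is at least $m_0+4\ell(g'-16\ell)\ge m''$. So the
new run passes through states $x$ and $y$ of $\B$ with weights $m$ and $m''$.
The first zero output $c$ of $C$ at $x$ is open, so $c\in E_m$.

Between $x$ and $y$, the comparator $C$ receives at most $24k/g$ cells. The
steps from $x$ to $y$ lie within $t=\lceil10k/g\rceil\ge k^{1/4}$ consecutive
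rounds. Repeat these steps from $x$, but omit every stack that hits, in these
rounds, a comparator that outputs one of those cells. By
Lemma~\ref{lem:shift}(a), the number of omitted steps is at most
\[
  (24k/g)\cdot4t\cdot t\le12000\,(k/g)^3<k .
\]
So we reach a state $x'$ of weight $m'$ with $x\le x'\le y$. None of the cells
that $C$ received between $x$ and $y$ is switched, and since $x'\le y$, it
receives no others. Thus $c$ is still open at $x'$. Hence $c\in E_{m'}$, and
$E_m=E_{m'}$.
\end{proof}

\paragraph{Finishing.}
It remains to show that such a calm box cannot exist.

\begin{lemma}\label{lem:notcalm}
If a run has retired at most $92\ell$ stacks, the box of its next $\ell$ rounds
is not calm.
\end{lemma}
\begin{proof}
Suppose that it is calm, with set $E$. Add comparators of layer 2 to a set $H$,
one at a time, until at least $\ell$ live stacks hit $H$ in the rounds of the
box. By Lemma~\ref{lem:shift}(a), at most $5\ell$ stacks then do so. Advance
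$\ell$ of them to just before their first hit of $H$ in the box, and retire all
of them. The next steps of these $\ell$ stacks form the \emph{counterweight}.
The live stacks never hit $H$ in the box. So, wherever they are, performing the
counterweight switches the same $\ell$ cells of level 2. At most one comparator
of layer 3 reads more than half of these cells; call it $C^*$ if it exists.

Now run the live stacks through the $\ell$ rounds, without performing the
counterweight. This takes at least $\ell g/2$ steps. So we can select
at least $\ell g/(5k)$ checkpoints that are at least $k$ apart from each other
and from both ends.

For a selected $m$, the $2\ell$ steps from weight $m-\ell$ to weight $m+\ell$
lie in at most two rounds. Different $m$ use different rounds, since $k>3g$. We
order these rounds so that the $2\ell$ steps are made by different stacks and
hit different comparators. This can be done greedily. By
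Lemma~\ref{lem:shift}(b), each round has $g/32-97\ell=28\ell$ live stacks that
hit different comparators, and each earlier choice excludes at most two of them.

Let $x$ be the state of weight $m-\ell$. Any subset of the $2\ell$ steps can be
performed from $x$, and each step switches the same level-2 cell regardless of
the subset. Let $T_m$ be the set of the $2\ell$ level-3 cells that all these
steps together switch. The sets $T_m$ are disjoint, because they are switched at
different times of one run. If $j_C$ of the steps feed the comparator $C$ of
layer 3, then $T_m$ contains the first $j_C$ outputs of $C$ that are zero at
$x$. There are three possibilities.
\begin{itemize}
\item Every $j_C$ is at most $\ell$. For each $C$ we can choose $\ell$ steps
including all those that feed $C$, and also $\ell$ steps including none of them.
Both choices give states of weight $m$ in the box. Hence $T_m\subseteq E$.
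\item Some $C\ne C^*$ has $j_C>\ell$. Performing $\ell$ steps that feed $C$
raises its count by $\ell$. Performing the counterweight instead raises it by at
most $\ell/2$. Both choices give states of weight $m$ in the box, so
$|T_m\cap E|\ge\ell/2$.
\item We have $j_{C^*}>\ell$. This happens for at most $k/\ell$ selected
checkpoints, as $C^*$ has at most $k$ inputs.
\end{itemize}
Summing over the selected checkpoints gives the contradiction
\[
  k\ge|E|\ge\frac\ell2\Bigl(\frac{\ell g}{5k}-\frac k\ell\Bigr)
  =\frac{400\,\ell^3}{k}-\frac k2>k .\qedhere
\]
\end{proof}

Lemmas~\ref{lem:calm} and~\ref{lem:notcalm} contradict each other. So a sorting
network of depth five has $n<8000\,k\lceil k^{2/3}\rceil$. Together with
Theorem~\ref{thm:small}(a), this proves our main result.

\begin{theorem}\label{thm:five}
The least arity of a sorting network of depth five on $n$ inputs is
$\Theta(n^{3/5})$.
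\end{theorem}

Knuth~\cite{Knuth} asked about sorting $k^2$ items with comparators of arity
$k$. For large $k$, the theorem shows that six layers are necessary even with
arity $O(k)$, for which eight layers are known to suffice~\cite{DKP24}. It also
extends to larger depths.

\begin{corollary}
For fixed $d\ge5$, we have $K_d(n)=\Omega(n^{6/(3d-5)})$ if $d$ is odd and
$K_d(n)=\Omega(n^{2/(d-1)})$ if $d$ is even.
\end{corollary}
\begin{proof}
The cells of level 1 are the edges of a bipartite multigraph of maximum degree
at most $k$ on the comparators of layers 1 and 2. By K\H{o}nig's edge-coloring
theorem, it has a matching of size at least $n/k$. If a matched cell is the
$j$-th output of its comparator, set $j-1$ inputs of that comparator to one and
leave one input free. Set all other inputs to zero. No two free inputs meet in
the first two layers. Deleting the constants leaves a sorting network of depth
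$d-2$ on at least $n/k$ inputs. Repeat until the depth is five or four, and
apply Theorem~\ref{thm:five} or the bound $K_4(n)=\Omega(n^{2/3})$
of~\cite{DKP23}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:spread}}\label{app:spread}

Number the rows from $0$ and put $\omega=e^{2\pi\sqrt{-1}/w}$. Choose the shifts
independently and uniformly from $\mathbb Z_w$. For a progression $I$ of rows
with difference $f$ and a nonzero $\xi\in\mathbb Z_w$, let
$S_I(\xi)=\sum_{i\in I}\omega^{\xi\sigma_i}$. By Hoeffding's inequality, its
real and imaginary parts each exceed $4\sqrt{|I|\ln n}$ in absolute value with
probability at most $2n^{-8}$. There are at most $n^3$ pairs $(I,\xi)$. So some
choice of shifts satisfies
\[
  |S_I(\xi)|^2\le32\,|I|\ln n\qquad\text{for all $I$ and all $\xi\ne0$.}
\]
The method of conditional expectations~\cite{Raghavan}, applied to the sum of
the exponential moments in Hoeffding's bound, finds such shifts in polynomial
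time.

Each progression of $Y$ lies in one column and occupies the rows $i_0+fj$, where
$0\le i_0<f$ and $j$ ranges over an interval. Split this interval into dyadic
intervals, at most two of each length. Fix a length, and let $Z$ be the union of
the at most $2s$ parts of that length. The row sets of these parts are equal or
disjoint, so the distinct row sets $I$ satisfy $\sum_I|I|\le r$. Let $z_I$ be
the indicator vector of the columns that contain a part with row set $I$.

Write $\widehat v(\xi)=\sum_cv_c\omega^{\xi c}$. The vector $(Z_c)$ of column
loads after the rotation satisfies
$\widehat Z(\xi)=\sum_IS_I(\xi)\widehat z_I(\xi)$. By Parseval's identity and
Cauchy--Schwarz,
\[
  \sum_c\Bigl(Z_c-\frac{|Z|}w\Bigr)^2
  =\frac1w\sum_{\xi\ne0}|\widehat Z(\xi)|^2
  \le32\,r\ln n\sum_I\frac1w\sum_\xi|\widehat z_I(\xi)|^2
  \le64\,rs\ln n .
\]
The triangle inequality over the at most $\log k+1$ lengths proves the lemma.

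\section{Proof of Lemma~\ref{lem:shift}}\label{app:shift}

Choose the shifts independently and uniformly. Only the at most $gk\le k^2$
comparators that read a stack cell matter.

(a) Fix a comparator and $t$ consecutive rounds. Each of its at most $k$ inputs
falls in these rounds with probability at most $2t/k$. The number of stacks that
hit it is thus a sum of independent indicators with mean at most $2t$. By the
Chernoff bound, it exceeds $4t$ with probability at most $e^{-2t/3}$. There are
at most $k^4$ choices of the comparator and the rounds, and $t\ge k^{1/4}$, so
(a) fails with probability $o(1)$.

(b) Pack the comparators greedily into at most $2g+1$ bins, each reading at most
$k$ stack cells. Fix a round and a set of at most $g/32$ bins, and let $p_a$ be
the probability that stack $a$ hits one of these bins in this round. Then
$\sum_ap_a\le(gk/32)/(k/2)=g/16$. By the inequality of arithmetic and geometric
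means, all stacks do so with probability $\prod_ap_a\le16^{-g}$. Hence (b) fails
with probability at most $k\,2^{2g+1}16^{-g}=o(1)$.

\end{document}
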